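\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,mathtools,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\uin}{u^{\mathrm{in}}}
\newcommand{\bin}{B^{\mathrm{in}}}
\newcommand{\Uin}{U^{\mathrm{in}}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Sharp non-uniqueness for 2D MHD]{A short proof of sharp non-uniqueness for the 2D magnetohydrodynamic equations}
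\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miao, Nie and Ye proved that, for each $1\le p<\infty$, weak solutions of the viscous and resistive MHD equations on $\R^2$ are not unique in $L^2_tL^p\cap L^1_tW^{1,p}$. We give a short proof of their theorem, based on one scalar recursion and two energy estimates. It applies to every smooth compactly supported datum and to all finite $p$ at once.
\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem on $\R^2$ for the magnetohydrodynamic (MHD) system
\begin{equation}\label{MHD}
\left\{
\begin{aligned}
&\partial_tu-\Delta u+u\cdot\nabla u+\nabla P=B\cdot\nabla B,\\
&\partial_tB-\Delta B+u\cdot\nabla B=B\cdot\nabla u,\\
&\Div u=\Div B=0,\qquad (u,B)|_{t=0}=(\uin,\bin),
\end{aligned}
\right.
\end{equation}
for a velocity $u$, a magnetic field $B$ and a pressure $P$.

When $B=0$, this is the Navier--Stokes system. Its weak solutions are unique in the Ladyzhenskaya--Prodi--Serrin classes $L^q_tL^p_x$ with $\frac2q+\frac dp\le1$ and $p>d$; see \cite{FJR,CL}. Buckmaster and Vicol \cite{BV} obtained non-unique weak solutions by convex integration, and Cheskidov and Luo \cite{CL} reached $L^q_tL^\infty$ for every $q<2$. Coiculescu and Palasek \cite{CP} found another mechanism, in which a rapidly decaying oscillation acts on a much lower frequency. It gives non-uniqueness from data in $\mathrm{BMO}^{-1}(\mathbb T^3)$; see \cite{MNY1,CLY} for later developments. Cheskidov, Dai and Palasek \cite{CDP} used such a cascade to construct, from any smooth datum on $\mathbb T^d$, a non-classical solution lying in $L^2_tL^p$ for all $p<\infty$.

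For MHD, convex integration gives non-uniqueness in $L^q_tL^\infty(\mathbb T^3)$ for $q<2$ \cite{LZZ}. Dai \cite{Dai} extended the result of \cite{CDP} to the periodic MHD system, and planar fields are taken up by Dai and Yang \cite{DY}. On the whole plane, Miao, Nie and Ye \cite[Theorem 1.2]{MNY} showed that for each $1\le p<\infty$ some datum has two distinct weak solutions in
\[
X_p:=L^2(0,T;L^p(\R^2))\cap L^1(0,T;W^{1,p}(\R^2)).
\]
Thus the endpoint $(q,p)=(2,\infty)$ cannot be relaxed. We use their notion of solution.

\begin{definition}[Weak solution]\label{def-weak}
Let $u,B\in L^2((0,T)\times\R^2)$ be divergence-free for almost every $t$. We call $(u,B)$ a weak solution of \eqref{MHD} if
\begin{align*}
\int_0^T\!\!\int_{\R^2}u\cdot(\partial_t\varphi+\Delta\varphi)+(u\otimes u-B\otimes B):\nabla\varphi\dd x\dd t&=-\int_{\R^2}\uin\cdot\varphi(0)\dd x,\\
\int_0^T\!\!\int_{\R^2}B\cdot(\partial_t\varphi+\Delta\varphi)+(B\otimes u-u\otimes B):\nabla\varphi\dd x\dd t&=-\int_{\R^2}\bin\cdot\varphi(0)\dd x
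\end{align*}
for every divergence-free $\varphi\in C_c^\infty([0,T)\times\R^2)$.
\end{definition}

Our aim is a short, self-contained proof of the theorem of \cite{MNY}. The argument gives it in the following stronger form.

\begin{theorem}[Sharp non-uniqueness]\label{t:main}
Let $T>0$, and let $\uin,\bin\in C_c^\infty(\R^2)$ be divergence-free. Then \eqref{MHD} has infinitely many weak solutions with datum $(\uin,\bin)$ which are smooth on $(0,T]\times\R^2$ and satisfy
\[
(u,B)\in L^2(0,T;L^p(\R^2))\cap L^1(0,T;W^{1,p}(\R^2))\qquad\text{for every }1\le p<\infty.
\]
If $\bin\not\equiv0$, infinitely many different magnetic fields occur among them.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(i)] If $\bin=0$, the solutions we construct have $B=0$, so the same statement holds for the Navier--Stokes equations on $\R^2$.
\item[(ii)] For $p>2$, the inequality $\|f\|_\infty\lesssim\|f\|_p^{1-2/p}\|\nabla f\|_p^{2/p}$ gives $X_p\subset L^q_TL^\infty$ with $\frac1q=\frac12+\frac1p$. Hence the solutions also lie in $L^q_TL^\infty$ for every $q<2$.
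\item[(iii)] The remarks following the theorem in \cite{MNY} mention higher dimensions and $\mathrm{BMO}^{-1}$ bounds. These are not part of that theorem, and we do not address them, nor the Type~I bounds of \cite{CDP,Dai}.
\end{enumerate}
\end{remark}

The closest results are compared below.
\begin{center}\footnotesize
\begin{tabular}{lllll}
\toprule
Result&System&Domain&Datum&Class\\
\midrule
\cite{CDP}&Navier--Stokes&$\mathbb T^d$&any smooth&$L^2_tL^p$, all $p<\infty$\\
\cite{Dai}&MHD&$\mathbb T^d$&any smooth&$L^2_tL^p$, all $p<\infty$\\
\cite{MNY}&MHD&$\R^2$&specially constructed&$X_p$, given $p<\infty$\\
Theorem \ref{t:main}&MHD&$\R^2$&any $C_c^\infty$&$X_p$, all $p<\infty$\\
\bottomrule
\end{tabular}
\end{center}

\medskip
\noindent\textbf{Main ideas.}
For a scalar function $F$ and an angle $\alpha$, put
\begin{equation}\label{def-T}
k_\alpha=(\cos\alpha,\sin\alpha),\qquad \cT_\alpha F=\PP\Div(F\,k_\alpha\otimes k_\alpha),
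\end{equation}
where $\PP$ is the Leray projection. Let $\Phi$ be a suitably normalized periodic function of mean zero. The key fact (Proposition \ref{shear}) is that in any smooth initial velocity we may replace a term
\begin{equation}\label{swap}
\cT_\alpha(a^2)\qquad\text{by}\qquad\cT_{\alpha+\pi/4}\big(a\,\Phi(\lambda k_\alpha\cdot x)\big),\qquad\lambda\gg1,
\end{equation}
and change the classical solution by only $C_0\|a\|_p+o(1)$ in $X_p$ and by $o(1)$ in $L^1_tL^2$. Indeed, the second field is nearly a shear flow. It dies out in time $\lambda^{-2}$, and its Reynolds stress leaves the first field behind. Both fields have the form \eqref{def-T}, so the replacement can be repeated, following the scalar recursion
\begin{equation}\label{recursion}
F_{n+1}=\sqrt{F_n^+}\;\Phi(\lambda_nk_{n\pi/4}\cdot x)-\sqrt{F_n^-}\;\Phi(\mu_nk_{n\pi/4}^\perp\cdot x).
\end{equation}
The square root keeps $F_n$ bounded, and the zeros of $\Phi$ halve the measure of $\{F_n\ne0\}$ at each step. So the classical solutions with initial velocities $\uin+\cT_{n\pi/4}F_n$ converge in $X_p$. The limit has initial velocity $\uin$, but it is close to the classical solution starting from $\uin+\cT_0F_0$.

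The mechanism is not ours. The transfer from high to low frequencies, the square root and the shrinking supports come from \cite{CP}; the transfer itself underlies the norm inflation results \cite{BP,Pal}. Cascades that leave no trace in the datum are due to \cite{CDP}, where different directions in the plane also carry different frequencies, as in Nash's scheme \cite{Nash}. Iterating through exact solutions is the approach of \cite{MNY}.

We simplify the argument in three ways.
\begin{itemize}
\item The recursion \eqref{recursion} closes on a single scalar function. It replaces the geometric lemma, the Mikado flows, the cutoffs and the mollifiers, and no interaction between crossing shears has to be computed.
\item Only the constant $C_0$ has to be uniform along the iteration. Each frequency is just taken large enough, so there is no hierarchy of parameters and there are no inductive bounds on derivatives.
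\item The classical solutions exist globally in two dimensions, so no corrector has to be constructed. The error is bounded by the $L^2$ energy estimate and is small by the $H^{-1}$ one.
\end{itemize}

\medskip
\noindent\textbf{Organization of the paper.}
Section \ref{Pre} contains two standard lemmas. Section \ref{Induction} states the inductive step and derives Theorem \ref{t:main} from it. Section \ref{proof} proves the inductive step.

\medskip
\noindent\textbf{Notation.}
The time $T$ is fixed. We write $\|\cdot\|_p$ for the $L^p(\R^2)$ norm, $L^q_TL^p$ for $L^q(0,T;L^p)$, $F^\pm=\max(\pm F,0)$ and $\nabla^\perp=(-\partial_2,\partial_1)$. The mean of a periodic function $f$ is $\langle f\rangle$. Our conventions are $(\Div(v\otimes z))_i=\partial_j(v_iz_j)$ and $(\nabla\varphi)_{ij}=\partial_j\varphi_i$. Let $H^\infty=\bigcap_mH^m(\R^2)$, and let $\cH$ be the space of pairs $U=(u,B)$ of divergence-free $H^\infty$ fields. Operators act on both members of a pair, and a single vector field $v$ is identified with the pair $(v,0)$.

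\section{Preliminaries}\label{Pre}

With
\[
Q(U,U')=(u'\otimes u-B'\otimes B,\;B'\otimes u-u'\otimes B),
\]
the system \eqref{MHD} reads $\partial_tU-\Delta U+\PP\Div Q(U,U)=0$. For $U,Z\in\cH$ we have
\begin{equation}\label{Q}
|\Div Q(U,Z)|\lesssim|U||\nabla Z|,\qquad\int_{\R^2}\Div Q(U,Z)\cdot Z\dd x=0.
\end{equation}
We first recall the classical theory in two dimensions.

\begin{lemma}[\cite{DL,ST}]\label{classical}
For each $D\in\cH$, the system \eqref{MHD} has a unique solution $S(D)\in C^\infty([0,T];\cH)$ with datum $D$. Its $L^2$ norm is non-increasing in time, and for $0<t\le T$ and $m\ge1$,
\[
t^{m/2}\|\nabla^mS(D)(t)\|_2\le C(m,\|D\|_2).
\]
\end{lemma}

On $\R^2$ this follows in the usual way from local existence and two a priori bounds. The energy identity and Ladyzhenskaya's inequality $\|f\|_4^2\lesssim\|f\|_2\|\nabla f\|_2$ give $\int_0^T\|U\|_4^4\dd t\lesssim\|D\|_2^4$, and
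\[
\tfrac{\mathrm d}{\mathrm dt}\|\nabla^mU\|_2^2+\|\nabla^{m+1}U\|_2^2\lesssim_m\|U\|_4^4\|\nabla^mU\|_2^2.
\]
For the last assertion of the lemma, multiply by $t^m$ and use induction on $m$.

The second lemma is linear. It includes the case $p=1$, although $\PP$ is unbounded on $L^1$.

\begin{lemma}\label{heat}
\textup{(a)} If $N\in C_c^\infty(\R^2)$ is a matrix field, then $\PP\Div N\in W^{m,r}$ for all $m\ge0$ and $1\le r\le\infty$.

\textup{(b)} Let $1\le p<\infty$, $\gamma=\frac1{2p}$ and $\frac1s=\frac12+\frac1{2p}$. Suppose that $N^0\in H^\infty$, $N\in C([0,T];H^\infty)$, and that $Z\in C^1([0,T];H^\infty)$ solves $\partial_tZ-\Delta Z=-\PP\Div N$ with $Z(0)=\PP\Div N^0$. Then
\[
\|Z\|_{X_p}\lesssim_{p,T}\|N^0\|_s^\gamma\|\Div N^0\|_s^{1-\gamma}+\|N\|_{L^1_TL^s}^\gamma\|\Div N\|_{L^1_TL^s}^{1-\gamma}.
\]
\end{lemma}

\begin{proof}
Let $\dot\Delta_j$, $j\in\mathbb Z$, be the Littlewood--Paley blocks. By \cite[Lemmas 2.1, 2.2 and 2.4]{BCD}, for $1\le s\le p\le\infty$ and $t\ge0$,
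\[
\|\nabla^me^{t\Delta}\PP\dot\Delta_jf\|_p\lesssim2^{jm}\,2^{2j(\frac1s-\frac1p)}e^{-c4^jt}\|\dot\Delta_jf\|_s.
\]
In (a) this gives $\|\nabla^m\PP\dot\Delta_j\Div N\|_r\lesssim_{m,N}\min(2^j,2^{-j})$, which is summable.

In (b) we have $1\le s\le p$ and $2(\frac1s-\frac1p)=1-2\gamma$. Moreover,
\[
\|\dot\Delta_j\Div N^0\|_s\lesssim\min\big(2^j\|N^0\|_s,\|\Div N^0\|_s\big)\le2^{j\gamma}\|N^0\|_s^\gamma\|\Div N^0\|_s^{1-\gamma},
\]
and both $\|e^{-c4^jt}\|_{L^2(0,T)}$ and $(1+2^j)\|e^{-c4^jt}\|_{L^1(0,T)}$ are $\lesssim_T\min(1,2^{-j})$. Hence
\[
\|e^{t\Delta}\PP\Div N^0\|_{X_p}\lesssim\|N^0\|_s^\gamma\|\Div N^0\|_s^{1-\gamma}\sum_{j\in\mathbb Z}2^{j(1-\gamma)}\min(1,2^{-j}),
\]
and the series converges. Apply the same bound to each $N(t')$ in Duhamel's formula, and use the inequalities of Minkowski and H\"older in $t'$.
\end{proof}

Applying (b) to $S(D)-e^{t\Delta}D$, with $N^0=0$ and $N=Q(S(D),S(D))$, we see that
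\begin{equation}\label{SD}
S(D)\in X_p\qquad\text{whenever }D\in\cH\cap W^{1,p},\quad1\le p<\infty.
\end{equation}
Finally, since $k_\alpha\otimes k_\alpha+k_{\alpha+\pi/2}\otimes k_{\alpha+\pi/2}=\mathrm{Id}$ and $\PP\nabla=0$,
\begin{equation}\label{sign}
\cT_{\alpha+\pi/2}=-\cT_\alpha.
\end{equation}

\section{Induction scheme}\label{Induction}

\subsection{Profiles}
Let $\omega(y)=\exp(-1/(1-y^2))$ for $|y|<1$, and $\omega(y)=0$ otherwise. Every positive power of $\omega$ is smooth. Let $\Phi$ be the $2\pi$-periodic function equal to $c\,(\omega(2y-2)-\omega(2y+2))$ on $[-\pi,\pi]$, with $c>0$ chosen so that $\langle\Phi^2\rangle=8$. Then
\begin{equation}\label{Phi}
\langle\Phi\rangle=0,\qquad\langle\mathbf 1_{\{\Phi\ne0\}}\rangle=\tfrac1\pi<\tfrac12,\qquad(\Phi^\pm)^\beta\in C^\infty\quad\text{for all }\beta>0.
\end{equation}
To be able to take square roots repeatedly, we work in the class
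\[
\cA=\big\{F\in C_c^\infty(\R^2;\R):(F^+)^\beta\text{ and }(F^-)^\beta\text{ are smooth for all }\beta>0\big\}.
\]
It contains all multiples and translates of $\omega(|x|)$.

\subsection{Iterative procedure}
Put $\Uin=(\uin,\bin)$. To a function $F_n\in\cA$ we attach the classical solution
\[
U_n=S\big(\Uin+\cT_{n\pi/4}F_n\big).
\]
By Lemma \ref{heat}(a) and \eqref{SD}, it belongs to $X_p$ for all $1\le p<\infty$.

\begin{proposition}[Inductive step]\label{iteration}
There is an absolute constant $C_0$ with the following property. Given $n\ge0$, $F_n\in\cA$ and $\delta>0$, there exists $F_{n+1}\in\cA$ such that
\begin{gather}
\|F_{n+1}\|_\infty\le\|\Phi\|_\infty\|F_n\|_\infty^{1/2},\qquad|\{F_{n+1}\ne0\}|\le\tfrac12|\{F_n\ne0\}|,\label{ind1}\\
\|U_{n+1}-U_n\|_{L^1_TL^2}\le\delta,\label{ind2}\\
\|U_{n+1}-U_n\|_{X_p}\le2C_0\big\||F_n|^{1/2}\big\|_p+\delta,\qquad p=1,2,\dots,n+1.\label{ind3}
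\end{gather}
\end{proposition}

\begin{proof}[Proposition \ref{iteration} implies Theorem \ref{t:main}]
Fix $F_0\in\cA$ and $\varepsilon>0$, and apply the proposition with $\delta=2^{-n-1}\varepsilon$ at step $n$. By \eqref{ind1},
\[
\|F_n\|_\infty\le\max(\|\Phi\|_\infty^2,\|F_0\|_\infty),\qquad|\{F_n\ne0\}|\le2^{-n}|\{F_0\ne0\}|.
\]
Hence $\||F_n|^{1/2}\|_p\lesssim2^{-n/p}$ and $\|F_n\|_1\to0$. By \eqref{ind3}, $U_n$ converges to a limit $U$ in $X_p$ for every integer $p\ge1$, and then for every $p\in[1,\infty)$ by H\"older's inequality.

Each $U_n$ satisfies the identities of Definition \ref{def-weak} with $\uin$ replaced by $\uin+\cT_{n\pi/4}F_n$. For a divergence-free test field $\varphi$,
\[
\Big|\int_{\R^2}\cT_{n\pi/4}F_n\cdot\varphi(0)\dd x\Big|\le\|F_n\|_1\|\nabla\varphi(0)\|_\infty\to0.
\]
Since $U_n\to U$ in $L^2_TL^2$, the limit is a weak solution with datum $\Uin$. By monotonicity of the energy, $\|U_n(t_0)\|_2\le t_0^{-1/2}\|U_n\|_{L^2_TL^2}$ is bounded in $n$ for each $t_0>0$. Lemma \ref{classical} and the equation then bound all derivatives of $U_n$ on $[2t_0,T]\times\R^2$, so $U$ is smooth for $t>0$. Finally, \eqref{ind2} gives $\|U-U_0\|_{L^1_TL^2}\le\varepsilon$.

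Let $\mathcal W$ be the set of weak solutions with datum $\Uin$ and the regularity stated in the theorem. We have shown that the closure of $\mathcal W$ in $L^1_TL^2$ contains $S(\Uin+\cT_0F_0)$ for every $F_0\in\cA$. Let $F(x)=\omega(|x-x_*|)$ and $f=\cT_0F$. Then $f\ne0$, because its curl is $-\partial_1\partial_2F$. The solutions $S(\Uin+jf)$, $j\in\mathbb N$, are continuous in time and have distinct data, so they are distinct points of the closure. Therefore $\mathcal W$ is infinite.

Now suppose that $\bin(x_0)\ne0$. A nonzero divergence-free $L^2$ field cannot have a fixed direction, so we can choose $x_*$ such that $f(x_0)$ is not parallel to $\bin(x_0)$. Then $f_1\bin_2-f_2\bin_1$ is nonzero and compactly supported, and so
\[
\bin\cdot\nabla f-f\cdot\nabla\bin=-\nabla^\perp(f_1\bin_2-f_2\bin_1)\not\equiv0.
\]
The magnetic fields of the solutions $S(\Uin+jf)$ thus have distinct time derivatives at $t=0$. The same closure argument shows that infinitely many magnetic fields occur in $\mathcal W$.
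\end{proof}

\section{Proof of Proposition \ref{iteration}}\label{proof}

The inductive step consists of two replacements of the form \eqref{swap}.

\begin{proposition}[One shear]\label{shear}
There is an absolute constant $C_0$ with the following property. Let $D\in\cH$, $a\in C_c^\infty(\R^2;\R)$ and $\alpha\in\R$, and put
\[
V=S\big(D+\cT_\alpha(a^2)\big),\qquad V_\lambda=S\big(D+\cT_{\alpha+\pi/4}(a\,\Phi(\lambda k_\alpha\cdot x))\big).
\]
Then, for every $1\le p<\infty$,
\[
\lim_{\lambda\to\infty}\|V_\lambda-V\|_{L^1_TL^2}=0,\qquad\limsup_{\lambda\to\infty}\|V_\lambda-V\|_{X_p}\le C_0\|a\|_p.
\]
\end{proposition}

We prove this in Sections \ref{s-con}--\ref{s-pert}. The equations and the norms are invariant under rotations, so we may take $\alpha=0$. Implicit constants may depend on $D$, $a$, $p$ and $T$, but not on $\lambda\ge1$.

\subsection{Construction of the approximate solution}\label{s-con}
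Let $\phi(\tau,y)$ be the periodic solution of $\phi_\tau=\phi_{yy}$ with $\phi(0,\cdot)=\frac12\Phi$. It has mean zero, so $|\partial_y^j\phi|\le C_je^{-\tau}$ with absolute constants $C_j$. Its energy $\theta(\tau)=\frac12\langle\phi^2\rangle$ satisfies $\theta(0)=1$ and $\theta'=-\langle\phi_y^2\rangle$. Therefore
\begin{equation}\label{G}
\phi_y^2=-\theta'+G_y,\qquad\text{where }G(\tau,y)=\int_0^y(\phi_y^2+\theta')\dd y'\text{ is periodic in }y,
\end{equation}
and $|\theta|+|G|+|G_y|\lesssim e^{-\tau}$. From now on these functions and their derivatives are evaluated at $(\tau,y)=(\lambda^2t,\lambda x_1)$. Define
\[
g=\cT_0(a^2),\qquad v=\nabla^\perp(a\phi)-\theta g,\qquad W=V+v.
\]
The first term of $v$ is the decaying shear. The second removes $g$ from the datum of $V$ and restores it within time $\lambda^{-2}$. By Lemma \ref{heat}(a), all derivatives of $g$ lie in $L^1\cap L^\infty$.

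\subsection{Main estimates for the approximate solution}
We write $f=\cO(\lambda^j)$ if
\[
\|f(t)\|_r+\lambda^{-1}\|\nabla f(t)\|_r\lesssim\lambda^je^{-\lambda^2t}\qquad\text{for }0\le t\le T,\quad1\le r\le\infty.
\]
Orders add under multiplication, and multiplying by a component of $V$ preserves the order. We have
\begin{equation}\label{v}
v=\lambda a\phi_y\,e_2+\phi\nabla^\perp a-\theta g=\lambda a\phi_y\,e_2+\cO(1)=\cO(\lambda).
\end{equation}
Since $\|\lambda e^{-\lambda^2t}\|_{L^2(0,T)}\le1$ and $\|\lambda^2e^{-\lambda^2t}\|_{L^1(0,T)}\le1$, it follows that
\begin{equation}\label{W}
\|W\|_{L^2_TL^r}+\|\nabla W\|_{L^1_TL^r}\lesssim1,\qquad2\le r\le\infty,
\end{equation}
and that
\begin{equation}\label{vX}
\|v\|_{L^1_TL^2}\lesssim\lambda^{-1},\qquad\limsup_{\lambda\to\infty}\|v\|_{X_p}\le C_0\|a\|_p.
\end{equation}
Here $C_0$ is absolute. Indeed, only $\lambda a\phi_y$ in $L^2_TL^p$ and $\lambda^2a\phi_{yy}$ in $L^1_TL^p$ contribute to the limit, and all other contributions are $\lesssim\lambda^{-1}$.

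\begin{lemma}[Errors]\label{errors}
There are smooth tensor fields $R$ and $R^0$ such that
\[
\partial_tW-\Delta W+\PP\Div Q(W,W)=\PP\Div R,\qquad V_\lambda(0)-W(0)=\PP\Div R^0,
\]
and, for $1\le s\le2$,
\begin{equation}\label{R}
\|R\|_{L^1_TL^s}+\|R^0\|_s\lesssim\lambda^{-1},\qquad\|\nabla R\|_{L^1_TL^s}+\|\nabla R^0\|_s\lesssim1.
\end{equation}
\end{lemma}

\begin{proof}
For smooth functions $b=b(x)$ and $K=K(y)$, with $y=\lambda x_1$, we have
\begin{equation}\label{ibp}
\lambda K_y\,\partial_2b=-\Div(K\nabla^\perp b).
\end{equation}
Since $V$ is a solution, the left side of the first identity equals
\[
(\partial_t-\Delta)v+\PP\Div(v\otimes v)+\PP\Div\big(Q(V,v)+Q(v,V)\big).
\]
The last term is $\PP\Div\cO(\lambda)$ by \eqref{v}. The heat equation for $\phi$ gives
\begin{align*}
(\partial_t-\Delta)v&=-\lambda^2\theta'g+\theta\Delta g-\nabla^\perp(2\lambda\phi_y\,\partial_1a+\phi\Delta a)\\
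&=-\lambda^2\theta'g+\PP\Div\cO(\lambda),
\end{align*}
where we may insert $\PP$ because every term is divergence-free. By \eqref{v} we have $v\otimes v=\lambda^2a^2\phi_y^2\,e_2\otimes e_2+\cO(\lambda)$. Using \eqref{G}, and then \eqref{sign} and \eqref{ibp}, we get
\begin{align*}
\PP\Div(v\otimes v)&=-\lambda^2\theta'\,\cT_{\pi/2}(a^2)+\PP\big(\lambda^2G_y\,\partial_2(a^2)\,e_2\big)+\PP\Div\cO(\lambda)\\
&=\lambda^2\theta'g-\PP\Div\big(\lambda G\,e_2\otimes\nabla^\perp(a^2)\big)+\PP\Div\cO(\lambda)\\
&=\lambda^2\theta'g+\PP\Div\cO(\lambda).
\end{align*}
The terms $\lambda^2\theta'g$ cancel. So we can take $R=\cO(\lambda)$, which satisfies \eqref{R}.

Next let $F=a\,\Phi(\lambda x_1)$. As $\theta(0)=1$, we have $W(0)=D+\frac12\nabla^\perp F$. On the other hand,
\[
\Div(F\,k_{\pi/4}\otimes k_{\pi/4})=\tfrac12(\partial_1F+\partial_2F)(1,1)=\tfrac12\nabla F+\tfrac12\nabla^\perp F+\partial_2F\,e_1.
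\]
Hence $V_\lambda(0)-W(0)=\PP(\Phi(\lambda x_1)\,\partial_2a\,e_1)$. Let $\Psi$ be a periodic primitive of $\Phi$. By \eqref{ibp} we can take $R^0=-\lambda^{-1}\Psi(\lambda x_1)\,e_1\otimes\nabla^\perp a$, which satisfies \eqref{R}.
\end{proof}

\subsection{Estimates of the perturbation}\label{s-pert}
The difference $Z=V_\lambda-W$ lies in $C^\infty([0,T];\cH)$ and solves
\begin{equation}\label{Z}
\begin{gathered}
\partial_tZ-\Delta Z=-\PP\Div N,\qquad Z(0)=\PP\Div R^0,\\
N=Q(W,Z)+Q(Z,W)+Q(Z,Z)+R.
\end{gathered}
\end{equation}

\begin{lemma}\label{pert}
For every $1\le p<\infty$, we have $\|Z\|_{X_p}\lesssim\lambda^{-1/(2p)}$.
\end{lemma}

\begin{proof}
\emph{Step 1: $Z$ is bounded in the energy space.} Test \eqref{Z} with $Z$. By \eqref{Q}, the terms $Q(W,Z)$ and $Q(Z,Z)$ drop out, and
\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|Z\|_2^2+\|\nabla Z\|_2^2\lesssim\|\nabla W\|_\infty\|Z\|_2^2+\|\nabla R\|_2\|Z\|_2.
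\]
Gronwall's inequality, \eqref{W} and \eqref{R} give
\begin{equation}\label{Z1}
\|Z\|_{L^\infty_TL^2}+\|Z\|_{L^2_TH^1}\lesssim1.
\end{equation}

\emph{Step 2: $Z$ is small in $L^2_TL^2$.} Let $\zeta(t)=\|(1-\Delta)^{-1/2}Z(t)\|_2$. Testing \eqref{Z} with $(1-\Delta)^{-1}Z$ gives
\[
\tfrac12(\zeta^2)'+\|Z\|_2^2\le\zeta^2+\|N\|_2\,\zeta.
\]
By Ladyzhenskaya's inequality,
\[
\|N\|_2\le h\|Z\|_2+\|R\|_2,\qquad h=C(\|W\|_\infty+\|\nabla Z\|_2).
\]
Therefore
\[
(\zeta^2)'+\|Z\|_2^2\le(2+h^2)\zeta^2+2\|R\|_2\,\zeta.
\]
The function $h$ is bounded in $L^2(0,T)$ by \eqref{W} and \eqref{Z1}, and $\zeta(0)\le\|R^0\|_2$. Gronwall's inequality and \eqref{R} give
\begin{equation}\label{Z2}
\|Z\|_{L^2_TL^2}\lesssim\|R^0\|_2+\|R\|_{L^1_TL^2}\lesssim\lambda^{-1}.
\end{equation}

\emph{Step 3: $Z$ is small in $X_p$.} Let $r=2p$ and $\frac1s=\frac12+\frac1r$. By \eqref{W}, \eqref{Z1} and the embedding $H^1(\R^2)\subset L^r$, both $W$ and $Z$ are bounded in $L^2_TL^r$. H\"older's inequality, together with \eqref{W}, \eqref{R}, \eqref{Z1} and \eqref{Z2}, gives
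\begin{align*}
\|N\|_{L^1_TL^s}&\lesssim\|Z\|_{L^2_TL^2}+\|R\|_{L^1_TL^s}\lesssim\lambda^{-1},\\
\|\Div N\|_{L^1_TL^s}&\lesssim\|\nabla Z\|_{L^2_TL^2}+\|Z\|_{L^\infty_TL^2}\|\nabla W\|_{L^1_TL^r}+\|\nabla R\|_{L^1_TL^s}\lesssim1.
\end{align*}
Lemma \ref{heat}(b) with $N^0=R^0$ now gives the claim.
\end{proof}

Since $V_\lambda-V=v+Z$, Proposition \ref{shear} follows from \eqref{vX}, \eqref{Z2} and Lemma \ref{pert}.\qed

\subsection{Verifying the iteration}
Let $\alpha=n\pi/4$, $a=(F_n^+)^{1/2}$ and $b=(F_n^-)^{1/2}$. These functions are smooth and compactly supported because $F_n\in\cA$. Also $ab=0$, and \eqref{sign} gives
\[
\cT_\alpha F_n=\cT_\alpha(a^2)+\cT_{\alpha+\pi/2}(b^2).
\]
Put
\[
\Phi_1=\Phi(\lambda k_\alpha\cdot x),\qquad\Phi_2=\Phi(\mu k_{\alpha+\pi/2}\cdot x),\qquad F_{n+1}=a\Phi_1-b\Phi_2.
\]
Since $ab=0$, we have $\|F_{n+1}\|_\infty\le\|\Phi\|_\infty\|F_n\|_\infty^{1/2}$ and
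\[
(F_{n+1}^\pm)^\beta=a^\beta(\Phi_1^\pm)^\beta+b^\beta(\Phi_2^\mp)^\beta\qquad\text{for all }\beta>0.
\]
Thus $F_{n+1}\in\cA$ by \eqref{Phi}. For a bounded periodic function $f$ and a unit vector $k$, the functions $f(\lambda k\cdot x)$ converge weakly-$*$ in $L^\infty(\R^2)$ to $\langle f\rangle$ as $\lambda\to\infty$. Taking $f=\mathbf 1_{\{\Phi\ne0\}}$, we find that for all large $\lambda$ and $\mu$,
\[
|\{a\Phi_1\ne0\}|\le\tfrac12|\{a\ne0\}|,\qquad|\{b\Phi_2\ne0\}|\le\tfrac12|\{b\ne0\}|.
\]
Adding these two bounds completes the proof of \eqref{ind1}.

It remains to choose $\lambda$ and $\mu$. We pass from $U_n$ to $U_{n+1}$ through
\[
U_*=S\big(\Uin+\cT_{\alpha+\pi/4}(a\Phi_1)+\cT_{\alpha+\pi/2}(b^2)\big).
\]
Proposition \ref{shear}, with $D=\Uin+\cT_{\alpha+\pi/2}(b^2)$, amplitude $a$ and angle $\alpha$, shows that for $\lambda$ large enough,
\[
\|U_*-U_n\|_{L^1_TL^2}\le\tfrac\delta2,\qquad\|U_*-U_n\|_{X_p}\le C_0\|a\|_p+\tfrac\delta2,\qquad p=1,\dots,n+1.
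\]
Fix such a $\lambda$. By \eqref{sign},
\[
\cT_{\alpha+\pi/4}(a\Phi_1)+\cT_{\alpha+3\pi/4}(b\Phi_2)=\cT_{\alpha+\pi/4}F_{n+1}.
\]
So Proposition \ref{shear}, with $D=\Uin+\cT_{\alpha+\pi/4}(a\Phi_1)$, amplitude $b$ and angle $\alpha+\pi/2$, shows that for $\mu$ large enough,
\[
\|U_{n+1}-U_*\|_{L^1_TL^2}\le\tfrac\delta2,\qquad\|U_{n+1}-U_*\|_{X_p}\le C_0\|b\|_p+\tfrac\delta2,\qquad p=1,\dots,n+1.
\]
As $a,b\le|F_n|^{1/2}$, these bounds give \eqref{ind2} and \eqref{ind3}. This proves Proposition \ref{iteration}, and with it Theorem \ref{t:main}.\qed

\end{document}
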